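\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\R{{\bf R}}
\def\K{{\cal K}}
\def\B{{\cal B}}
\def\T{{\cal T}}
\def\AM{{\sf AM}}

\title{An unsplit idempotent in the asymptotic category of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\AM$ be the asymptotic category of Connes and Higson \cite{CH}.
Its objects are the separable $C^*$-algebras, and $[[A,B]]$ denotes its
set of morphisms from $A$ to $B$, the homotopy classes of asymptotic
morphisms. Dadarlat \cite{Da} identified $\AM$ with the strong shape
category of non-commutative spaces. An idempotent $e\in[[A,A]]$
{\em splits} if there are an object $B$ and morphisms $r\in[[A,B]]$,
$i\in[[B,A]]$ with
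$$i\circ r=e,\qquad r\circ i=1_B.$$

Whether homotopy idempotents split is a classical problem of shape
theory. For finite-dimensional CW complexes they do, by Hastings and
Heller \cite{HH}. For general CW complexes they need not, by Dydak and
Minc \cite{Dy} and Freyd and Heller \cite{FH}. For $C^*$-algebras the
answer is positive in the stable theory: $E$-theory, which is obtained
from $\AM$ by suspending and tensoring with the compact operators $\K$,
is a triangulated category with countable sums (see \cite{BD}), so its
idempotents split (\cite{Ne} Proposition 1.6.8). We know of no earlier
answer for $\AM$ itself, and we show here that it is negative.

\begin{thm}
There are a separable unital $C^*$-algebra $A$ and a unital
$*$-endomorphism $e$ of $A$, homotopic to $e^2$ through unital
$*$-endomorphisms, whose class in $[[A,A]]$ does not split.
\end{thm}

In particular, $e$ does not split up to ordinary homotopy either. Of the
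two operations leading to $E$-theory, tensoring with $\K$ is not enough
to remove the obstruction:

\begin{cor}
The idempotent $e\otimes 1_{\K}\in[[A\otimes\K,A\otimes\K]]$ does not
split.
\end{cor}

As in Heller's work on unpointed spaces \cite{He}, there is a
consequence for representability.

\begin{cor}
There is a functor from $\AM$ to sets that is a retract of a
corepresentable functor but is not corepresentable.
\end{cor}

Thus no list of axioms inherited by retracts, such as the Mayer-Vietoris
and continuity axioms in theorems of Brown type, can characterize the
functors $[[A,\,\cdot\,]]$.

The obstruction we use is the classical one. A homotopy from $e$ to $e^2$
determines loops $\ell_0,\ell_1,\ldots$ that satisfy the relations of
Thompson's group $F$, and a splitting forces $\ell_1=\ell_2$. The
difficulty is to find a fundamental group in which to compare these loops.
Asymptotic morphisms do not act on spaces of representations. They do act
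on spaces of approximate solutions of finitely many relations. But the
natural classifying space of $F$ has infinitely many coordinates, and we
must keep track of all of them along arbitrary homotopies of approximate
solutions, with a fixed tolerance.

This is achieved in Proposition 1, by means of Kazhdan's property (T).
We take a Kazhdan group $\Gamma$ with irreducible representations
$\rho_0,\rho_1,\ldots$ of finite dimension. If an approximate
representation can be deformed to $\bigoplus\rho_j$, then for each $j$ it
has a canonical line of approximate intertwiners with $\rho_j$. An
operator that almost commutes with $\Gamma$ acts on this line almost as a
scalar $z_j$, with an error that is {\em uniform in $j$}. One operator
thereby carries infinitely many coordinates. An isometry implementing a
self-embedding of $\Gamma$ shifts the coordinates, so that finitely many
relations impose a local rule on the whole sequence $(z_j)$. It then
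remains to describe $F$ by a local rule.

Tensoring with finite-dimensional representations of a Kazhdan group in
order to produce a spectral gap is an idea of Wassermann \cite{Wa}.
Manuilov and Thomsen \cite{MT} used the persistence of such a gap to
obstruct homotopies of extensions, and theirs is the earlier argument
closest to ours. The group $\Z^3\rtimes SL_3(\Z)$ and its doubling
endomorphism are used, for another purpose, in \cite{Mo}, and our isometry
satisfies the relations that Nekrashevych \cite{Nk} attaches to a
self-similar group. The description of $F$ by points on a line that divide
and merge is that of Guba and Sapir \cite{GS} and Belk \cite{Be}.

The construction depends on property (T) in an essential way, and we do
not treat the splitting problem for nuclear or commutative algebras.

Throughout, $\N=\{0,1,\ldots\}$, homotopies of spaces are unpointed, and
loops are composed from left to right. A {\em polynomial} is a
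non-commutative $*$-polynomial without constant term, unless we say
otherwise. Morphisms of $C^*$-algebras need not preserve units.

\section{Brief review}

References for the asymptotic category are \cite{Bl2} section 25 and
\cite{CS} section 1. An asymptotic morphism from $B$ to $B'$ is a
$*$-homomorphism
$$\phi:B\to C_b([0,\infty),B')/C_0([0,\infty),B').$$
By the Bartle-Graves theorem it lifts to a continuous map
$b\mapsto(\phi_t(b))_t$ into $C_b([0,\infty),B')$, and we always choose
such a lift. The maps $\phi_t$ are then equicontinuous. Hence, for every
polynomial $q$ in $m$ variables and every compact $C\subset B^m$,
\begin{equation}\label{unif}
\limsup_{t\to\infty}\ \sup_{x\in C}\
\bigl(\|q(\phi_tx)\|-\|q(x)\|\bigr)\leq 0.
\end{equation}
A homotopy is an asymptotic morphism into $C([0,1],B')$. The composite of
$\phi$ and $\psi$ is represented by $\psi_{r(t)}\circ\phi_t$ for any
homeomorphism $r$ of $[0,\infty)$ that grows fast enough
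(\cite{Bl2} Theorem 25.3.1).

By a {\em system} $Z$ we mean a finite list of strict inequalities
$\|q(x)\|<c$, with $q$ a polynomial in $x=(x_1,\ldots,x_m)$. We write
$Z(B)$ for the open subset of $B^m$ on which they hold. Such softened
relations underlie Blackadar's shape theory \cite{Bl1}. The next lemma is
an elementary form of the link with asymptotic morphisms found in
\cite{Da}.

\begin{lem}
For every system $Z$, the assignment $B\mapsto Z(B)$ extends to a functor
from $\AM$ to the homotopy category of spaces.
\end{lem}

{\em Proof.} If $B$ is separable, then $Z(B)$ is a separable ANR, so it
has the homotopy type of a countable locally finite polyhedron
(\cite{Mi} Theorem 1). By Yoneda's lemma, it suffices to make
$B\mapsto[Y,Z(B)]$ a functor on $\AM$, naturally in such a polyhedron $Y$.

Let $g:Y\to Z(B)$ be continuous and let $\phi$ be an asymptotic morphism
from $B$ to $B'$. Say that a continuous map $G:Y\times[0,\infty)\to(B')^m$
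{\em follows} $\phi g$ if $G(y,t)-\phi_tg(y)\to0$ uniformly on compact
subsets of $Y$. By (\ref{unif}) there is then a continuous function $T$ on
$Y$ with $G(y,t)\in Z(B')$ for all $t\geq T(y)$. Let $\phi_*[g]$ be the
class of $y\mapsto G(y,T(y))$. It does not depend on $T$. Nor does it
depend on $G$, since the segment between two choices follows $\phi g$
uniformly. Applying the construction to $Y\times[0,1]$, and to the target
$C([0,1],B')$, shows that it depends only on the homotopy classes of $g$
and $\phi$. It is natural in $Y$, and it is the obvious map when $\phi$ is
a $*$-homomorphism.

Now let $\psi$ be an asymptotic morphism from $B'$ to $B''$. Exhaust $Y$ by
finite subcomplexes $Y_1\subset Y_2\subset\cdots$. For $G=\phi_tg$, choose
$T\geq1$ so large that $y\in Y_{\lceil T(y)\rceil}$ for all $y$. The sets
$$C_n=\{\phi_tg(y): y\in Y_n,\ T(y)\leq t\leq n\}\subset Z(B')$$
are compact. By (\ref{unif}) we can choose $r$ so that, whenever $t\geq1$,
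$n=\lceil t\rceil$ and $t'\geq r(t)$, the map $\psi_{t'}$ sends $C_n$ into
$Z(B'')$ and increases distances on $C_n$ by at most $1/n$. By the second
property the maps $\psi_{r(t)}\phi_t$ are asymptotically equicontinuous on
each $g(Y_n)$. Hence $\psi_{r(t)}\phi_tg(y)$ follows $(\psi\circ\phi)g$. By
the first property, the map $y\mapsto\psi_{r(T(y))}\phi_{T(y)}g(y)$
represents both $(\psi\circ\phi)_*[g]$ and $\psi_*\phi_*[g]$.
\hfill$\Box$
\medskip

Next we recall the obstruction of \cite{Dy} and \cite{FH}.

\begin{lem}
Let $E:X\to X$ be a map fixing a point $b$, and let $E_\tau$,
$0\leq\tau\leq1$, be a homotopy from $E$ to $E^2$. Let
$\ell_k\in\pi_1(X,b)$ be the class of $\tau\mapsto E^kE_\tau(b)$. If $E$
splits in the homotopy category, then $\ell_1=\ell_2$.
\end{lem}

{\em Proof.} Suppose $E\simeq ir$ and $ri\simeq1$. On $\pi_1(X,b)$ we have
$E_*=\alpha\beta$, where $\beta=r_*$ and $\alpha$ is $i_*$ followed by a
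change of basepoint. As $ri$ is a homotopy equivalence, $\beta\alpha$ is an
automorphism. So $E_*$ and $E_*^2$ both have the same image as $\alpha$.
Since $\ell_1=E_*\ell_0$, we can therefore write $\ell_1=E_*^2(g)$. The
homotopy gives $E_*^2(g)=\ell_0^{-1}E_*(g)\ell_0$, so that
$E_*(g)=\ell_0\ell_1\ell_0^{-1}$. Applying $E_*$, we get
$\ell_1=\ell_1\ell_2\ell_1^{-1}$.
\hfill$\Box$
\medskip

Finally, the group
$$\Gamma=\Z^3\rtimes SL_3(\Z)$$
has property (T) (\cite{BHV} Example 1.7.4(i)). Fix a finite symmetric
generating set $\Sigma$ containing $1$. We use property (T) in this form:
there is $\kappa\in(0,1/4]$ such that, in every unitary representation,
the operator $|\Sigma|^{-1}\sum_{g\in\Sigma}g$ has spectrum in
$$[-1,1-4\kappa]\cup\{1\},$$
and its eigenspace for $1$ is the space of invariant vectors.

\section{Approximate intertwiners}

Let $Y$ now be the set of non-zero elements of $(\Z[1/2]/\Z)^3$, and put
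$H=\ell^2(Y)$. Define a unitary representation $\rho$ of $\Gamma$ and an
isometry $S$ by
$$(\rho(v)\xi)(y)=e^{2\pi i\langle v,y\rangle}\xi(y),\qquad
(\rho(g)\xi)(y)=\xi(g^{t}y),\qquad
(S\xi)(y)=8^{-1/2}\xi(2y),$$
where $v\in\Z^3$, $g\in SL_3(\Z)$, and $\xi(0)$ is read as $0$.

For $j\in\N$, let $H_j$ be spanned by the elements of order exactly
$2^{j+1}$, and let $p_j$ be the projection onto it. Then
$\dim H_j=7\cdot8^j$. The group $\Z^3$ acts on $H$ by distinct characters,
and $SL_3(\Z)$ permutes those in $H_j$ transitively. So the representations
$\rho_j=\rho|_{H_j}$ are irreducible and pairwise inequivalent.

Let $\theta$ be the endomorphism $(v,g)\mapsto(2v,g)$ of $\Gamma$. The
eight vectors $\alpha\in\{0,1\}^3$ represent the cosets in
$\Gamma/\theta(\Gamma)$. Put $S_\alpha=\rho(\alpha)S$. From the formulas,
$$S\rho(\gamma)=\rho(\theta\gamma)S,\qquad
S_\alpha^*S_\beta=\delta_{\alpha\beta},\qquad
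H_{j+1}=\bigoplus_\alpha S_\alpha H_j.$$
Here the second identity follows by summing a character over the
$2$-torsion points, and the third by counting dimensions. For $g\in\Gamma$
write $g\alpha=\alpha'\theta(g_\alpha)$. Then $\alpha\mapsto\alpha'$ is a
permutation, and
\begin{equation}\label{self}
\rho(g)S_\alpha=S_{\alpha'}\rho(g_\alpha).
\end{equation}

To a sequence $a=(a_j)_{j\in\N}$ in $[-1,1]$ we attach the operator
$d(a)=\sum a_jp_j$ and the tuple
$$x(a)=\bigl((\rho(g))_{g\in\Sigma},\ S,\ d(a)\bigr).$$
We identify $H$ with the first summand of $H'=H\otimes\ell^2$ and extend
operators by zero, so that $\B(H)\subset\B(H')$. Given $L\in\N$, a
{\em window} of a sequence $a$ is a vector $(a_j,\ldots,a_{j+L})$. Windows
and sequences are compared in the supremum norm.

\begin{prop}
Let $\T$ be a non-empty set of sequences in $[-1,1]$, let $L\in\N$, and
let $\delta>0$. There is a system $Z$ in variables
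$((u_g)_{g\in\Sigma},s,d)$ with the following properties.

{\rm(a)} For each inequality $\|q\|<c$ of $Z$, we have
$\sup_{a\in\T}\|q(x(a))\|<c$.

{\rm(b)} Let $Z^0$ be the union of the components of $Z(\B(H'))$ that
contain some $x(a)$ with $a\in\T$. There is a norm continuous map
$$z:Z^0\to\ell^\infty(\N,\R)$$
such that $z(x(a))=a$ for $a\in\T$, and such that every window of every
$z(x)$ is within $\delta$ of a window of a member of $\T$.
\end{prop}

{\em Proof.} Enumerate the polynomials with coefficients in ${\bf Q}(i)$ as
$q_1,q_2,\ldots$, beginning with the variables. Let $Z_n$ be the system
$$\|q_k(x)\|<\sup_{a\in\T}\|q_k(x(a))\|+1/n\qquad(k\leq n).$$
It satisfies (a). We show that it satisfies (b) when $n$ is large.

For quantities depending on $x\in Z_n(\B(H'))$ and on $j\in\N$, we write
$X\approx X'$ if $\|X-X'\|\to0$ as $n\to\infty$, {\em uniformly in $x$ and
$j$}. Any fixed polynomial identity satisfied by all the $x(a)$ holds for
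$x$ up to $\approx$. For $\gamma\notin\Sigma$, choose a word in $\Sigma$
representing $\gamma$, and let $u_\gamma$ be the corresponding product of
the $u_g$. Put
$$s_\alpha=u_\alpha s,\qquad d_k=(s^*)^kds^k.$$
At $x(a)$ the value of $d_k$ is $\sum_ja_{j+k}p_j$. So for fixed values of
the indices we have
$$u_\gamma u_{\gamma'}\approx u_{\gamma\gamma'},\qquad
u_\gamma^*\approx u_{\gamma^{-1}},\qquad
u_gs_\alpha\approx s_{\alpha'}u_{g_\alpha},\qquad
s_\alpha^*s_\alpha\approx u_1,$$
$$d^*\approx d,\qquad u_gd_k\approx d_ku_g,\qquad
s_\alpha^*d_ks_\alpha\approx d_{k+1}.$$

Let ${\cal H}_j$ be the Hilbert space of linear maps $H_j\to H'$, with the
Hilbert-Schmidt norm. On it consider the operators
$$U_\gamma\xi=u_\gamma\,\xi\,\rho_j(\gamma)^*,\qquad
\mu_j(x)=\frac1{2|\Sigma|}\sum_{g\in\Sigma}(U_g+U_g^*).$$

\begin{lem}
For large $n$, and for all $x$ and $j$, the spectrum of $\mu_j(x)$ is
disjoint from $[1-3\kappa,1-\kappa]$. The spectral projection $P_j(x)$ for
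$(1-\kappa,\infty)$ satisfies $U_\gamma P_j\approx P_j$ for each
$\gamma\in\Gamma$.
\end{lem}

{\em Proof of lemma.} Take arbitrary sequences $x_n\in Z_n(\B(H'))$ and
$j_n\in\N$. Since $\rho_j$ is a unitary representation,
$U_\gamma U_{\gamma'}\approx U_{\gamma\gamma'}$ and
$U_\gamma^*\approx U_{\gamma^{-1}}$. Represent the $C^*$-algebra
$\prod\B({\cal H}_{j_n})/\bigoplus\B({\cal H}_{j_n})$ faithfully. The
classes of the $U_\gamma$ then form the direct sum of a unitary
representation of $\Gamma$ and a zero representation. By property (T), the
class $\mu$ of $(\mu_{j_n}(x_n))$ has spectrum in
$[-1,1-4\kappa]\cup\{1\}$. Moreover $U_\gamma\chi(\mu)=\chi(\mu)$, where
$\chi$ is a fixed continuous function equal to $0$ up to $1-3\kappa$ and to
$1$ from $1-\kappa$ on. Continuous functional calculus commutes with the
quotient map, and the sequences were arbitrary. Both assertions follow,
with $P_j=\chi(\mu_j)$.
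\hfill$\Box$
\medskip

Take $n$ large. The formula $P_j(x)=\chi(\mu_j(x))$ shows that $P_j(x)$ is
norm continuous in $x$, uniformly in $j$. By Schur's lemma, $P_j(x(a))$ is
the projection onto the line spanned by the inclusion $H_j\to H'$. Hence
$P_j(x)$ has rank one for all $x\in Z_n^0$, and we restrict to such $x$
from now on. Let $\xi_j$ be a unit vector in its range, and define
$$z_{j,k}=\langle d_k\xi_j,\xi_j\rangle,\qquad
z_j(x)={\rm Re}\,z_{j,0}.$$
These numbers do not depend on the choice of $\xi_j$. The map
$z=(z_j)_j$ is continuous for the supremum norm, and $z(x(a))=a$. It
remains to examine its windows.

By the lemma,
\begin{equation}\label{int}
u_\gamma\xi_j\approx\xi_j\rho_j(\gamma).
\end{equation}
Conversely, the spectral gap gives
$3\kappa\|(1-P_j)\eta\|\leq\|(1-\mu_j)\eta\|$. So for uniformly bounded
vectors $\eta\in{\cal H}_j$,
\begin{equation}\label{line}
u_g\eta\approx\eta\rho_j(g)\ \mbox{ for all }g\in\Sigma
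\quad\Longrightarrow\quad
\eta\approx\langle\eta,\xi_j\rangle\xi_j.
\end{equation}
Applying this to $\eta=d_k\xi_j$, we find
\begin{equation}\label{eigen}
d_k\xi_j\approx z_{j,k}\,\xi_j.
\end{equation}

Next we compare $\xi_j$ with $\xi_{j+1}$. Regard $S_\alpha$ as a map
$H_j\to H_{j+1}$, and put
$$\eta=8^{-1/2}\sum_\alpha s_\alpha\,\xi_j\,S_\alpha^*\ \in{\cal H}_{j+1}.$$
The eight terms are supported on mutually orthogonal subspaces of
$H_{j+1}$, so $\|\eta\|\approx1$. By (\ref{self}) we have
$\rho_j(g_\alpha)S_\alpha^*=S_{\alpha'}^*\rho_{j+1}(g)$. Together with
(\ref{int}), this gives, for $g\in\Sigma$,
$$u_gs_\alpha\xi_jS_\alpha^*
\approx s_{\alpha'}u_{g_\alpha}\xi_jS_\alpha^*
\approx s_{\alpha'}\xi_jS_{\alpha'}^*\,\rho_{j+1}(g).$$
Thus (\ref{line}) applies, and $\eta\approx\zeta\xi_{j+1}$ for a scalar
$\zeta$ with $|\zeta|\approx1$. Using the orthogonality of the supports
again,
$$z_{j+1,k}\approx\langle d_k\eta,\eta\rangle
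=\frac18\sum_\alpha\langle s_\alpha^*d_ks_\alpha\xi_j,\xi_j\rangle
\approx z_{j,k+1}.$$
We apply this at most $L$ times. Since $z_{j,0}\approx z_j$, formula
(\ref{eigen}) becomes
\begin{equation}\label{window}
d_k\xi_j\approx z_{j+k}\,\xi_j\qquad(0\leq k\leq L).
\end{equation}

Let $W\subset[-1,1]^{L+1}$ be the set of windows of members of $\T$. Choose
an ordinary commutative polynomial $Q$, with rational coefficients and
possibly a constant term, that is within $\delta/3$ of the function
${\rm dist}(\,\cdot\,,W)$ on $[-2,2]^{L+1}$. Let $q$ be obtained by
substituting $d_0,\ldots,d_L$ in $Q$, in any order, and $u_1$ for $1$. At
$x(a)$ with $a\in\T$, the $d_k$ are simultaneously diagonal on $H$ with
joint eigenvalues in $W$. So $\|q(x(a))\|\leq\delta/3$. For large $n$ it
follows that $\|q(x)\|<\delta/3+1/n$ and $|z_j|\leq2$. By (\ref{int}) and
(\ref{window}),
$$q(x)\xi_j\approx Q(z_j,\ldots,z_{j+L})\,\xi_j.$$
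Hence, for large $n$, we have $|Q(z_j,\ldots,z_{j+L})|<2\delta/3$ for all
$x$ and $j$. So $(z_j,\ldots,z_{j+L})$ is at distance less than $\delta$
from $W$.
\hfill$\Box$

\section{Proof of theorem}

We first choose the set $\T$. Let $w(y)=\max(0,1-|2y-1|)$ be the tent
function on $[0,1]$. For $\tau\in[0,1]$ and a function $f:\R\to[0,1]$
vanishing on $(-\infty,0]$, define
$$(c_\tau f)(y)=\max\{w(y),\ w(y-\tau),\ f(y-1-\tau)\}.$$
That is, $c_\tau$ moves $f$ to the right and puts in front of it a
{\em tile} of length $1+\tau$. The tile consists of two tents, with a
valley of height $1-\tau$ between their peaks. Note that
$$c_1f=c_0c_0f.$$
Let $f_0(y)=\sum_{k\in\N}w(y-k)$, so that $c_0f_0=f_0$. Let $V$ be the free
monoid on the symbols $c_\tau$, and let $M=Vf_0$, with the supremum metric.
Every $f\in M$ is a succession of tiles, vanishes at their endpoints, and
is $2$-Lipschitz. In particular $c_\tau f$ is jointly continuous in $\tau$
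and $f$. So $M$ is a countable union of continuous images of cubes, and is
separable.

Sample $f\in M$ by the sequence
$$a(f)_0=-1,\qquad a(f)_j=f(j/100)\quad(j\geq1).$$
The value $-1$ serves to mark the origin. Let $Z$ and $z$ be given by
Proposition 1 for
$$\T=\{a(f):f\in M\},\qquad L=600,\qquad\delta=1/100.$$

We can now define the algebra. Inside $\ell^\infty(V,\B(H))$, let $A$ be
generated by the constant functions $\rho(g)$ and $S$, and by the functions
$$D(f):v\mapsto d(a(vf))\qquad(f\in M).$$
Since $\|D(f)-D(f')\|\leq\|f-f'\|_\infty$, the algebra $A$ is separable.
The formula $(e_\tau b)(v)=b(vc_\tau)$ defines a unital $*$-endomorphism of
$\ell^\infty(V,\B(H))$. It fixes the constants and satisfies
$$e_\tau D(f)=D(c_\tau f).$$
So it preserves $A$, and on $A$ it is continuous in $\tau$ for the topology
of pointwise norm convergence. Put $e=e_0|_A$. Then $e_1|_A=e^2$, and
$e_\tau$ is the required homotopy.

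For $f\in M$, the tuple $X(f)=((\rho(g))_g,S,D(f))$ lies in $Z(A)$, by part
(a) of the proposition. The endomorphism $e$ fixes $X(f_0)$, and the loops
of Lemma 2 are
$$\ell_k(\tau)=X(c_0^kc_\tau f_0).$$
If $e$ split in $\AM$, then by Lemma 1 it would split on $Z(A)$, and Lemma 2
would give $\ell_1=\ell_2$. We will show that $\ell_1\neq\ell_2$.

Let $\Omega\subset\ell^\infty(\N,\R)$ be the space of sequences $z$ with
$z_0<-1/2$, all of whose windows are within $\delta$ of windows of members
of $\T$. Evaluation at the empty word is a $*$-homomorphism
$\pi:A\to\B(H)\subset\B(H')$ that takes $X(f)$ to $x(a(f))$. So $z\circ\pi$
is defined on the component of $X(f_0)$ in $Z(A)$. Its coordinate $z_0$ is
always within $\delta$ of $\{-1\}\cup[0,1]$, so by continuity it stays
within $\delta$ of $-1$. Thus $z\circ\pi$ maps this component to $\Omega$,
and it takes $\ell_k$ to the loop
$$\lambda_k(\tau)=a(c_0^kc_\tau f_0).$$
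It suffices to construct a covering space of $\Omega$ on which $\lambda_1$
and $\lambda_2$ have different monodromy.

A {\em run} of a subset $U\subset\N$ is a maximal interval of integers
contained in $U$. Given $z\in\Omega$, call a run {\em tall} if it contains
an index $j$ with $z_j>0.9$. We abbreviate $\{j:z_j>c\}$ to $\{z>c\}$.

\begin{lem}
Let $z\in\Omega$.

{\rm(i)} If $z_j>0.8$, then the run of $\{z>0.7\}$ containing $j$ is tall.

{\rm(ii)} Each run of $\{z>0.2\}$ contains at most two tall runs of
$\{z>0.7\}$.
\end{lem}

{\em Proof of lemma.} Suppose $z_j>0.2$. Compare the window of $z$ that
starts at $\max(0,j-300)$ with a window of some $a(f)$ that is within
$\delta$ of it. If the former starts at $0$, so does the latter, because
$z_0<-1/2$. The index $j$ corresponds to a point in the interior of a tile
of $f$. This tile has length at most $2$, so the sample points nearest to
its endpoints belong to the window. At these points $a(f)\leq0.01$, and so
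$z\leq0.02$ at the corresponding indices. Hence the run $R$ of $\{z>0.2\}$
containing $j$ corresponds to sample points of this one tile.

Let $i\in R$ with $z_i>0.8$. At the corresponding point, one of the two
tents of the tile exceeds $0.79$. It continues to do so at all sample
points from there to the one nearest its peak, where it is at least $0.99$.
Therefore the run of $\{z>0.7\}$ containing $i$ contains the index of that
peak, where $z\geq0.98$. This proves (i). Since the tile has at most two
peaks, it also proves (ii).
\hfill$\Box$
\medskip

Call $U\subset\N$ {\em admissible} for $z$ if
$\{z>0.7\}\subset U\subset\{z>0.2\}$, and let $T_z(U)$ be the set of its
tall runs. If $U\subset U'$ are admissible, the natural map
$T_z(U)\to T_z(U')$ is surjective, and by (ii) its fibers have at most two
elements. Let $C=\{0,1\}^{\N}$, regarded as a discrete set. Define a
bijection
$$T_z(U)\times C\to T_z(U')\times C$$
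as follows. If $R$ is the only tall run in $R'$, send $(R,c)$ to $(R',c)$.
If $R'$ contains two tall runs, $R_0$ to the left of $R_1$, send $(R_0,c)$
to $(R',0c)$ and $(R_1,c)$ to $(R',1c)$. These bijections are compatible
with composition for $U\subset U'\subset U''$, because by (ii) a given run
merges with another in at most one of the two steps. There is a least
admissible set, so all the sets $T_z(U)\times C$ are consistently
identified with a single set $\Phi(z)$.

Suppose $z,z'\in\Omega$ and $\|z-z'\|<0.05$. Then $\{z>0.5\}$ is admissible
for both. If $U$ is admissible for both, then $T_z(U)=T_{z'}(U)$ by (i).
We obtain a bijection $\Phi(z)\to\Phi(z')$. It is independent of $U$, since
the sets admissible for both sequences are closed under intersection. Three
sequences at mutual distances less than $0.05$ also have a common admissible
set, so these bijections satisfy the cocycle condition. They make the sets
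$\Phi(z)$ the fibers of a covering space of $\Omega$.

It remains to compute the monodromy. Numbering the tents of $f_0$ from $0$
identifies the fiber over $a(f_0)$ with $\N\times C$. Along $\lambda_k$,
all the tiles are single tents except for tile number $k$, whose valley has
height $1-\tau$. For $\tau\leq1/2$, use the admissible set $\{z>0.3\}$. It
has one tall run in each tile, and numbering these runs from left to right
trivializes the covering over this half of the loop. For $\tau\geq1/2$, use
$\{z>0.6\}$ in the same way. It has two tall runs in tile number $k$ and one
in each of the others. Comparing the two trivializations at $\tau=1/2$, we
see that the monodromy of $\lambda_k$ is
$$\begin{array}{rcll}
(i,c)&\mapsto&(i,c)&\quad(i<k),\\
(k,0c)&\mapsto&(k,c),\\
(k,1c)&\mapsto&(k+1,c),\\
(i,c)&\mapsto&(i+1,c)&\quad(i>k).
\end{array}$$
These are the usual generators of Thompson's group. In particular,
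$\lambda_1$ sends $(1,1c)$ to $(2,c)$, while $\lambda_2$ fixes it. Hence
$\ell_1\neq\ell_2$, and the theorem is proved.
\hfill$\Box$
\medskip

{\em Proof of Corollary 1.}

Let $p\in\K=\K(\ell^2)$ be the projection onto the first basis vector. Our
polynomials have no constant terms, so $X(f)\otimes p$ lies in
$Z(A\otimes\K)$. Apply Lemmas 1 and 2 to the homotopy
$e_\tau\otimes1_{\K}$ and the basepoint $X(f_0)\otimes p$. A splitting
would make the loops $\ell_1\otimes p$ and $\ell_2\otimes p$ homotopic. But
the representation $\pi\otimes1_{\K}$ on $H'$ takes $X(f)\otimes p$ to
$x(a(f))$. Composing with $z$ therefore takes these loops to $\lambda_1$
and $\lambda_2$, which are not homotopic in $\Omega$.
\hfill$\Box$
\medskip

{\em Proof of Corollary 2.}

Put $G(B)=\{\phi\in[[A,B]]:\phi\circ e=\phi\}$. The map
$\phi\mapsto\phi\circ e$ is a natural retraction of $[[A,\,\cdot\,]]$ onto
$G$. Suppose $G\simeq[[B_0,\,\cdot\,]]$. By Yoneda's lemma, the inclusion
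and the retraction are induced by morphisms $r\in[[A,B_0]]$ and
$i\in[[B_0,A]]$ with $r\circ i=1$ and $i\circ r=e$. This contradicts the
theorem.
\hfill$\Box$

\end{document}
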